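\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{HIGHER DIMENSIONAL SPACETIMES WITH THE INVARIANTS\\
OF A SYMMETRIC SPACE, AND SUPERGRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the explicit form of the VSI spacetimes to all spacetimes that share
their curvature invariants with a symmetric space, and integrate the Einstein
equations in any dimension and for any cosmological constant. This gives the
general Kundt solution of Weyl types III and N. The solutions of
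eleven-dimensional supergravity with the invariants of a maximally
supersymmetric vacuum are reduced to linear equations.
\end{abstract}

\section{Introduction}

A spacetime is VSI if its scalar curvature invariants are those of Minkowski
space \cite{CMPP}. Fuster and Pelavas \cite{FP} and Coley et al.\ \cite{CFHP}
tabulated the VSI metrics of Ricci type N in all dimensions. Their tables admit
no cosmological constant, and in the generic case, Weyl type III, the metric
functions remain subject to an unsolved system of differential equations. With a
cosmological constant, the corresponding solutions are known in four dimensions
\cite{ORR,GDP}. In higher dimensions there are conditions for each algebraic type
\cite{PS}, warped examples \cite{OPP}, gyraton families governed by linear
equations \cite{FIZ,KPZK}, and normal forms for Kundt metrics with constant
invariants, before field equations are imposed \cite{CHP,HM}. We know of no
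general solution; its absence even for type N is noted in \cite{Malek}.

Here we obtain it for both types, and we allow any symmetric space in place of
Minkowski space. In suitable variables the Einstein equations become the Stokes
equations of a viscous fluid on the wave front, followed by one Poisson equation.
We solve the former in closed form.

\section{Higher dimensional spacetimes with symmetric invariants}

The dimension is $N=n+2\ge4$, all fields are smooth, and all statements are
local. Let $M_\lambda$ be the Lorentzian space of constant curvature $\lambda$
and dimension $s+2\ge2$. Let $B$ be a Riemannian symmetric space of dimension
$n-s$, possibly a point, and without flat factor if $\lambda=0$. The wave front is
$(\Sigma,q)=\Sigma_0\times B$, where $\Sigma_0$ is the $s$-dimensional space with
metric $\Pi=P^{-2}\d y^a\d y^a$, $P=1+\lambda|y|^2/4$. We also regard $\Pi$ as the
projector onto $T\Sigma_0$. The symbols $\nabla$, $\Delta$, $\dv$ and
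$\bar R_{ij}$ refer to $q$. Put
\be
\cH f=\nabla\nabla f+\lambda f\,\Pi,\qquad \cL f=\tr\cH f=\Delta f+s\lambda f .
\ee
On $\Sigma_0$ the solutions of $\cH Y=0$ are spanned by the $s+1$ functions
\be
Y^0=(1-\lambda|y|^2/4)/P,\qquad Y^a=y^a/P ,
\ee
which we denote by $Y^A$. Consider the metrics
\begin{align}
\d s^2&=q_{ij}(\d x^i+w^i\d u)(\d x^j+w^j\d u)+2Q^2\,\d u\,(\d r+H\,\d u),
\label{metric}\\
H&=\tfrac12\kappa r^2+\Big(p+\frac{DQ}{Q}\Big)r+\frac UQ . \label{H}
\end{align}
Here $Q=a_A(u)Y^A>0$, $D=\partial_u-w^i\partial_i$, and
$\kappa=|\nabla Q|^2+\lambda Q^2$ depends only on $u$. The functions $p,U$ and the
vector field $w$ on $\Sigma$ depend on $(u,x)$, and $\dv w=0$. We write
$S_{ij}=\nabla_{(i}w_{j)}$.

\begin{theorem}\label{t1}
(a) Every metric \eqref{metric}--\eqref{H} has the scalar invariants of
$M_\lambda\times B$.

(b) Let a spacetime have the scalar invariants of some Lorentzian symmetric space.
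Near each point of an open dense set, it is either of the form
\eqref{metric}--\eqref{H}, or the product of $-\d t^2$ with a Riemannian symmetric
space. If the invariants are those of constant curvature $\lambda$, it is of the
form \eqref{metric}--\eqref{H} with $B$ a point.

(c) The form with $B$ a point holds near every point of a Kundt spacetime whose
Riemann tensor differs from that of constant curvature $\lambda$ by terms of
negative boost weight along the Kundt direction.
\end{theorem}

The tables of \cite{FP,CFHP} are the case $\lambda=0$, $s=n$, $v=Q^2r$. Their
classes $\epsilon=0$ and $\epsilon=1$ are $Q=1$ and $Q=x^1$, with
$W^{(0)}_i=w_i$ and $H^{(0)}=QU+\frac12|w|^2$. The function $Q$ and the constant
$\kappa$ appear in \cite{ORR} and, in any dimension, in \cite{HM}, where the Kundt
property is assumed. The choice of $w$, $p$ and $U$ is what makes our main result
possible.

\begin{theorem}\label{t2}
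Let $\mu=(s+1)\lambda$. The metric \eqref{metric}--\eqref{H} is Einstein up to pure
radiation if and only if $B$ has Ricci curvature $\mu$ and
\be
\Delta w_j+\bar R_{jk}w^k=2\nabla_jp. \label{stokes}
\ee
In that case $\mathrm{Ric}=\mu g+\Phi\,\d u^2$, where
\be
Q\,\cL U=-S_{ij}S^{ij}-\Phi . \label{poisson}
\ee
The general solution of \eqref{stokes} with $\dv w=0$ is
\be
w=Y^A\nabla\psi_A-\psi_A\nabla Y^A+V,\qquad
p=\nabla Y^A\!\cdot\!\nabla\psi_A+\lambda Y^A\psi_A . \label{sol}
\ee
Here the $\psi_A(u,x)$ are arbitrary solutions of $\cL\psi_A=0$, and $V(u,x)$ is an
arbitrary vector field tangent to $B$ with $\dv V=0$ and $(\Delta+\mu)V=0$. If $B$
is a point, then $V=0$.
\end{theorem}

Equation \eqref{stokes} describes Stokes flow with pressure $p$. It contains
neither $Q$ nor any $u$-derivative, so the classes $\epsilon=0$ and $\epsilon=1$
are governed by the same equation. For $\lambda=0$, \eqref{sol} is the classical
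representation of Papkovich and Neuber \cite{PN}. The remaining function is given
by the quadrature $U=\psi-G[(S_{ij}S^{ij}+\Phi)/Q]$, where $\cL\psi=0$ and $G$ is
the Green operator of $\cL$ on a small ball. (Fluid analogies for null
hypersurfaces go back to Damour \cite{Damour}.)

\begin{theorem}\label{t3}
Let $B$ be a point and let \eqref{stokes} hold. The Weyl tensor is of type III
exactly where $\nabla_{[k}(S_{j]i}/Q)\neq0$, and such solutions exist for every
$N$, $\lambda$ and $Q$. On an open set where this tensor vanishes, one can set
$w=p=0$ by a change of coordinates. The Weyl tensor is then of type N or O as in
Table~\ref{tab}.
\end{theorem}

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Weyl} & \textbf{Metric functions} & \textbf{Remaining equation}\\
\hline
III & $\begin{array}{c}
w=Y^A\nabla\psi_A-\psi_A\nabla Y^A,\quad \cL\psi_A=0\\
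p=\nabla Y^A\!\cdot\!\nabla\psi_A+\lambda Y^A\psi_A\end{array}$
& $Q\,\cL U=-|Y^A\cH\psi_A|^2-\Phi$\\
\hline
N & $w=p=0$ & $Q\,\cL U=-\Phi$\\
\hline
O & $w=p=0,\quad U=f(u)\,|y|^2/(2P)+b_A(u)Y^A$ & $\Phi=-nf(u)\,Q$\\
\hline
\end{tabular}
\caption{The general solution of $\mathrm{Ric}=(N-1)\lambda g+\Phi\,\d u^2$ with the
invariants of constant curvature $\lambda$. Each row contains the next as a special
case. In all rows $Q=a_A(u)Y^A$.}
\label{tab}
\end{table}

By Theorem~\ref{t1}(c), the table contains every Kundt spacetime of aligned Weyl
type III, N or O that is Einstein up to aligned pure radiation. In the last two
rows, the metric with $U=0$ has constant curvature. Hence all type N Einstein Kundt
spacetimes are Kerr--Schild over a space of constant curvature, which answers the
question raised in \cite{Malek}. The functions $B_{ij}(u)$ and $C_i(u)$ of
\cite{FP} are absorbed into the $a_A(u)$.

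The form \eqref{metric}--\eqref{H} is preserved by three kinds of transformation:
\begin{itemize}
\item[(i)] $r\to r+\psi/Q$ with $\cL\psi=0$, which adds $Q\nabla\psi-\psi\nabla Q$ to $w$;
\item[(ii)] $u$-dependent isometries of $\Sigma$ preserving $\Pi$, which add a
Killing field to $w$;
\item[(iii)] reparametrizations of $u$ and rescalings $Q\to c(u)Q$, compensated by
rescaling $r$.
\end{itemize}
Where the Riemann tensor is not parallel, two such metrics are isometric only if
they are related by these (Appendix~\ref{appB}).

\section{Outlook: waves in supergravity}

VSI solutions of supergravity were constructed in \cite{Hull,CFHP2}, and examples
with the invariants of AdS times a sphere in \cite{KK,CFH}. Theorem~\ref{t1} lets
us find all of them in eleven dimensions, with no ansatz for the four-form $F$. The
field equations are
\be
\d F=0,\qquad \d{*F}+\tfrac12F\wedge F=0,\qquad
R_{ab}=\tfrac12\langle\iota_aF,\iota_bF\rangle-\tfrac16|F|^2g_{ab}. \label{sugra}
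\ee
Put $\mathcal F=F$ for the vacuum $AdS_7\times S^4$ and $\mathcal F=*F$ for
$AdS_4\times S^7$. In both vacua $\mathcal F=m\,\vol_B$, where $B$ is the sphere and
$m$ is constant. We include Minkowski space by taking $\mathcal F=F$, $m=0$ and $B$
a point.

\begin{theorem}\label{t4}
Let a solution of \eqref{sugra} have a metric with the scalar invariants of one of
these vacua. Near each point of an open dense set, the metric is
\eqref{metric}--\eqref{H} with $M_\lambda\times B$ that vacuum, and
\be
\mathcal F=m\,\vol_B+\d u\wedge(\varphi+m\,\iota_w\vol_B), \label{flux}
\ee
where $\varphi(u,x)$ is a form on $\Sigma$. For such fields, \eqref{sugra} is
equivalent to the following equations on $\Sigma$:
\begin{gather}
\d(\varphi+m\,\iota_w\vol_B)=0,\qquad
\d{*\varphi}=\begin{cases}m\,\varphi\wedge\vol_B,&B=S^4,\\
0,&\text{otherwise,}\end{cases}\label{s1}\\
\Delta w_j+\bar R_{jk}w^k=2\nabla_jp-m\langle\varphi,\iota_j\vol_B\rangle,\qquad
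Q\,\cL U=-S_{ij}S^{ij}-\tfrac12|\varphi|^2 .\label{s2}
\end{gather}
Here $\Sigma$ is oriented so that $*(\d u\wedge\varphi)=\d u\wedge*\varphi$.
\end{theorem}

The equations for $(w,p,\varphi)$ are linear and independent of $Q$, and $U$ then
follows by quadrature. We have not integrated this coupled system in closed form.
Nor do we decide which solutions are supersymmetric or free of higher-derivative
corrections. The known conditions for these properties \cite{CFHP2,KMPP} can now be
tested on the general solution.

\appendix

\section{Einstein equations}\label{appA}

At first let $q$ be any $u$-independent metric, and let $Q(u,x)>0$, $w(u,x)$ and
$H(u,r,x)$ in \eqref{metric} be arbitrary. Take an orthonormal coframe $e^i$ of $q$
with connection forms $\bar\omega_{ij}$, and put
\[
\sigma=\d r+H\d u,\qquad \theta^+=Q\,\d u,\qquad \theta^-=Q\sigma,\qquad
\theta^i=e^i+w^i\d u .
\]
Then $g=2\theta^+\theta^-+\theta^i\theta^i$, and the dual frame has
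$e_-=Q^{-1}\partial_r$. The boost weight of a component is its number of lower $-$
indices minus its number of lower $+$ indices. Write $\nabla_jw_i=S_{ij}+A_{ij}$,
$K=S/Q$ and $h=H_{,r}-DQ/Q$. The equations
$\d\theta^a+\omega^a{}_b\wedge\theta^b=0$ are solved by
\begin{align*}
\omega^+{}_+&=-h\,\d u, &
\omega^i{}_+&=-Q_{,i}\sigma-K_{ij}\theta^j-QH_{,i}\,\d u,\\
\omega^i{}_-&=-Q_{,i}\,\d u, &
\omega^i{}_j&=\bar\omega_{ij}+A_{ij}\,\d u .
\end{align*}
Let $\cD$ be the exterior covariant derivative defined by $\omega^i{}_j$. Then
\begin{align*}
\d\sigma&=(H_{,r}\sigma+H_{,j}\theta^j)\wedge\d u, &
\cD Q_{,i}&=Q_{;ij}\theta^j+\big((DQ)_{,i}+S_{ij}Q_{,j}\big)\d u,\\
\cD\theta^i&=S_{ij}\theta^j\wedge\d u, &
\cD K_{ij}&=K_{ij;k}\theta^k+K'_{ij}\,\d u .
\end{align*}
The last equation defines $K'$, which satisfies $\tr K'=D\tr K$. The curvature forms
are therefore
\begin{align}
\Omega^i{}_-&=-Q_{;ij}\,\theta^j\wedge\d u,\qquad
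\Omega^i{}_j\equiv\bar\Omega^i{}_j \pmod{\d u},\nonumber\\
\Omega^+{}_+&=\d u\wedge\big[(H_{,rr}-|\nabla Q|^2)\sigma+J_j\theta^j\big],
\label{curv}\\
\Omega^i{}_+&=-Q_{;ij}\,\theta^j\wedge\sigma-K_{ij;k}\,\theta^k\wedge\theta^j
+QJ_i\,\d u\wedge\sigma+Z_{ij}\,\theta^j\wedge\d u,\nonumber
\end{align}
where
\[
J_i=h_{,i}-K_{ij}Q_{,j},\qquad
Z_{ij}=K'_{ij}+hK_{ij}-QK_{ik}K_{kj}-QH_{;ij}-2Q_{,(i}H_{,j)} .
\]
By the pair symmetry, this determines the Riemann tensor. It has no components of
positive weight. For $\Sigma=\Sigma_0\times B$, its weight zero part is the
curvature of $M_\lambda\times B$ exactly when
\be
\cH Q=0,\qquad H_{,rr}=|\nabla Q|^2+\lambda Q^2 . \label{bw0}
\ee

Now assume \eqref{H} with the data of Section~2. Then $h=\kappa r+p$, $\tr K=0$ and
$QH_{;ij}+2Q_{,(i}H_{,j)}=\cH(QH)_{ij}$. The components of negative weight are
\be
R_{i+kj}=K_{ik;j}-K_{ij;k},\qquad R_{-++j}=J_j/Q,\qquad R_{i+j+}=Z_{ij}/Q .
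\label{neg}
\ee
Contracting, and using $2\nabla^iS_{ij}=\Delta w_j+\bar R_{jk}w^k$, we find
\begin{align}
2Q\,R_{+j}&=2p_{,j}-\Delta w_j-\bar R_{jk}w^k,\label{R1}\\
Q^2R_{++}&=-S_{ij}S^{ij}-Q\,\cL U-r\,Q\,\cL(Qp+DQ).\label{R2}
\end{align}
Finally, $\d u$ is null and $\Box u=0$. Hence
\be
E\,\d u^2\ \text{is divergence-free if and only if}\ \partial_rE=0 . \label{bianchi}
\ee

\section{Form of the metric}\label{appB}

We prove Theorem~\ref{t1}. The spacetime connection is $\hn$, and the \emph{order} of
a tensor along a null direction is the highest boost weight of its non-zero
components.

\paragraph{Part (a).}
If $w=p=U=0$ and $Q$ is independent of $u$, then \eqref{metric} is a product, and by
\eqref{curv} it is $M_\lambda\times B$. In general we take a boost limit, as in
\cite{HM}. Substitute $u=u_0+\varepsilon\tilde u$, $r=r_0+\tilde r/\varepsilon$. As
$\varepsilon\to0$, the coframe
$(\theta^+/\varepsilon,\varepsilon\theta^-,\theta^i)$ converges smoothly to that of
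the product just described, with $Q$ frozen at $u_0$. The invariants at
$\tilde u=\tilde r=0$ do not depend on $\varepsilon$, which proves (a). A component
of weight $j$ is multiplied by $\varepsilon^{-j}$, and the limit has $\hn R=0$. So
$\hn R$ has negative order along $\partial_r$.

\paragraph{Parts (b) and (c).}
We use two published results.
\begin{itemize}
\item If all polynomial invariants of a finite set of tensors vanish at a point, the
tensors have negative order along a common null direction \cite{Hervik}.
\item A Lorentzian symmetric space is locally the product of a Riemannian symmetric
space with a timelike line, a space $M_\lambda$, or a Cahen--Wallach plane wave
\cite{CW}.
\end{itemize}
The second result settles (b) on the interior of $\{\hn R=0\}$, since a
Cahen--Wallach wave is \eqref{metric} with $\lambda=0$, $Q=1$, $w=p=0$ and $U$
quadratic. From now on $\hn R\ne0$.

We also use two elementary facts. First, a non-zero tensor has negative order along
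at most one null direction, as one sees in a null frame containing two of them.
Second, let $X(z)$, $z\in\mathbb R^n$, be the generator of null rotations that raises
the weight by one. For $z\ne0$ it belongs to an $\mathfrak{sl}_2$-triple with the
boost, so it is injective on tensors of pure negative weight. Steps 1 and 2 below
follow the strategy of the VSI theorem \cite{CMPP}.

\emph{Step 1: the null direction.}
All invariants of the tensors $\hn^kR$, $k\ge1$, vanish. These tensors therefore have
negative order along a unique direction $\ell$, which is continuous by uniqueness and
compactness of the celestial sphere. Let $b<0$ be the largest of their orders. It is
bounded, integer-valued and lower semicontinuous, so it is locally constant on an
open dense set. Near a point of that set choose $T=\hn^kR$ whose weight $b$ part $T_b$
is non-zero. Then $\hn T$ and $\hn\hn T$ have order at most $b$. The direction $\ell$
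solves the equation $T_{b+1}=0$, whose linearization $z\mapsto X(z)T_b$ is injective.
By the implicit function theorem $\ell$ is smooth. Take a null frame with $e_-$ along
$\ell$.

\emph{Step 2: the Kundt property.}
For $\xi\perp\ell$, the tensor $\hn_\xi T$ has order at most $b$. Up to sign, its
weight $b+1$ part is $X(z)T_b$ with $z_i=g(\hn_\xi e_-,e_i)$. Hence $z=0$, that is,
$\hn_\xi e_-\propto e_-$. So $\ell^\perp$ is integrable, with totally geodesic leaves
$u=\text{const}$.

\emph{Step 3: the Riemann tensor.}
Step 2 gives $R_{i-j-}=R_{i-jk}=0$. Thus $R(e_-,e_i)$ is a boost with coefficient
$\pm R_{+--i}$ plus a null rotation that lowers the weight. By the Ricci identity,
$R(e_-,e_i)\cdot T$ has order at most $b-1$. Hence $b\,R_{+--i}T_b=0$, and $R$ has no
components of positive weight.

Let $R_0$ be the weight zero part of $R$. The tensor $R\cdot R$ is expressed through
$\hn\hn R$, so $R_0\cdot R_0=0$. By Cartan's criterion, $R_0$ is the curvature tensor
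of a symmetric space, and it is boost invariant. There is no Cahen--Wallach factor.
Indeed, the curvature of such a factor is the nilpotent part of the curvature
operator, so it would be boost invariant. The unique direction along which it has
negative order would then be an axis of the boost, which is impossible. In the other
cases the Lorentzian factor, taken to be the whole flat factor if it is flat, is
preserved by the boost and so contains the plane of the boost. Hence $R_0$ is the
curvature of some $M_\lambda\times B$, with $e_\pm$ tangent to $M_\lambda$.

Under the hypotheses of (c), the conclusions of Steps 2 and 3 hold everywhere, with
$R_0$ of constant curvature. The remaining steps cover both cases.

\emph{Step 4: coordinates.}
Since $R_{+-ij}=R_{+--i}=0$, the direction $\ell$ has a generator $k$ that is parallel
along each leaf. Write $k^\flat=Q\,\d u$ with $Q>0$, and $\hn k=\d u\otimes\zeta$ with
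$\zeta\perp k$. From $\d k^\flat=\d Q\wedge\d u$ we get
$\zeta^\flat\equiv-\d Q \pmod{\d u}$, and so $k(Q)=0$. For $\xi\perp\ell$ and any
vector $\eta$,
\[
(\pounds_{Qk}g)(\xi,\eta)=Q\,\d u(\eta)\,\big[\xi(Q)+g(\zeta,\xi)\big]=0 .
\]
In coordinates with $\partial_r=Qk$ we therefore have
\[
g=q_{ij}(u,x)\,\d x^i\d x^j+2\,\d u\,\big[Q^2\d r+w_i(u,x)\,\d x^i\big]+g_{uu}\,\d u^2 .
\]

\emph{Step 5: the wave front.}
Along a leaf, the connection induced on $\ell^\perp/\ell$ is the Levi-Civita
connection of $q(u)$, with curvature $R_{ijkl}$. The tensor $R_0$ is parallel along
the leaves; in case (b) this is because $\hn R$ has negative order. So $q(u)$ is
locally $\Sigma_0\times B$, and $\lambda\Pi_{ij}=-R_{i-+j}$ is parallel.

These data do not depend on $u$. The invariants of $R_0$ equal those of $R$ and are
constant. The continuous function $\lambda=-R_{+-+-}$ is an eigenvalue of the
curvature operator, so it is constant. If $\lambda\neq0$, then $s=\tr\Pi$ is constant
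too. Connected contractions are additive over products, so the invariants of
$R_{ijkl}$ are constant, as are those of $B$. They determine these curvature tensors
up to rotation, because the orthogonal group is compact. Hence, along a curve
transverse to the leaves, there is a smooth orthonormal frame in which $R_{ijkl}$ and
$\Pi$ have constant components. In the normal coordinates of $q(u)$ built on this
frame, $q$ and $\Pi$ are independent of $u$.

\emph{Step 6: the metric functions.}
A shift $r\to r+\chi(u,x)$ adds $Q^2\nabla\chi$ to $w$. Solving the Dirichlet problem
for $\dv(Q^2\nabla\chi)=-\dv w$ on a small ball, we arrange $\dv w=0$. Completing the
square gives \eqref{metric} with some function $H$, and \eqref{bw0} holds.

It remains to see that $\nabla Q$ is tangent to $\Sigma_0$. This is trivial if $B$ is
a point. If $\lambda=0$, then $\nabla Q$ is parallel, and $B$ has no flat factor. If
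$\lambda\ne0$, it follows from the vanishing of the weight zero component
\[
(\hn_{e_+}R)_{i-+-}=\lambda\,(Q_{,i}-\Pi_{ij}Q_{,j})/Q .
\]
Thus $Q=a_A(u)Y^A$ and $H_{,rr}=\kappa(u)$. This is \eqref{H}, which defines $p$ and
$U$.

Suppose finally that the invariants are those of constant curvature $\lambda'$. The
curvature operator $\mathsf R$ of $M_\lambda\times B$ is diagonalizable over
$\mathbb R$, and by (a) $\tr(\mathsf R-\lambda')^2=0$. So $\mathsf R=\lambda'$, and
$B$ is a point. The same argument shows that a product with $-\d t^2$ is then flat.
\qed

\paragraph{Remaining freedom.}
Where $\hn R\ne0$, the direction of $\partial_r$ is the unique one along which
$\hn R$ has negative order. The only choices made in Steps 4--6 are the labelling of
the leaves, the scale of $k$ on each leaf, the identification of each wave front with
$\Sigma$, and the origin of $r$. The last is restricted by
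$\dv(Q^2\nabla\chi)=Q\,\cL(Q\chi)=0$. These are the transformations (i)--(iii).

\section{Integration and Weyl types}\label{appC}

\paragraph{Proof of Theorem~\ref{t2}.}
The Ricci tensor has the eigenvalues of that of $M_\lambda\times B$, so the condition
on $B$ is necessary. Given this condition, $\mathrm{Ric}-\mu g$ has negative order
along $\partial_r$, so any pure radiation is proportional to $\d u^2$. By \eqref{R1},
the tensor $\mathrm{Ric}-\mu g$ has this form exactly when \eqref{stokes} holds. The
Bianchi identity and \eqref{bianchi} then show that the term linear in $r$ in
\eqref{R2} vanishes, which gives \eqref{poisson}.

We next check that \eqref{sol} is a solution. The Ricci operator of $\Sigma$ is
$\bar R=\mu-2\lambda\Pi$, so $V$ solves \eqref{stokes} with $p=0$. Let $Y$ be one of
the $Y^A$, and let $w=Y\nabla\psi-\psi\nabla Y$ with $\cL\psi=0$. Then $S=Y\cH\psi$
and $\dv w=0$. Commuting derivatives gives
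$\dv\cH\psi=\nabla\cL\psi+\lambda(1-\Pi)\nabla\psi$. Hence
\[
\dv S=\nabla\nabla\psi\cdot\nabla Y+\lambda\psi\nabla Y+\lambda Y(1-\Pi)\nabla\psi
=\nabla(\nabla Y\!\cdot\!\nabla\psi+\lambda Y\psi),
\]
which is \eqref{stokes}.

Conversely, let $(w,p)$ solve \eqref{stokes} with $\dv w=0$. Write
$\Delta=\Delta_0+\Delta_B$ and $\nu=\dv[(1-\Pi)w]$. The divergence of the part of
\eqref{stokes} tangent to $B$ is
\be
(\Delta+2\mu)\nu=2\Delta_Bp . \label{compat}
\ee
We claim that there is a function $\chi$ with
\be
\Delta_B\chi=\nu,\qquad(\Delta+2\mu)\chi=2p . \label{chi}
\ee
Let $G_B$ and $G_0$ be the Dirichlet Green operators of $\Delta_B$ and
$\Delta_0+2\mu$ on small balls in the two factors. If $B$ is a point, put $G_B=0$. If
$s=0$, then $\mu\ne0$, because a Ricci-flat symmetric space is flat, and we put
$G_0=1/(2\mu)$. By \eqref{compat}, the function
$\rho=2p-\nu-(\Delta_0+2\mu)G_B\nu$ satisfies $\Delta_B\rho=0$. So
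$\chi=G_B\nu+G_0\rho$ solves \eqref{chi}, smoothly in $u$.

From \eqref{stokes} and \eqref{chi},
\[
(\Delta+\bar R)(w-\nabla\chi)=2(\mu-\bar R)\nabla\chi=4\lambda\Pi\nabla\chi .
\]
Put $V=(1-\Pi)(w-\nabla\chi)$ and $\xi=-\frac12\Pi(w-\nabla\chi)$. Then
$(\Delta+\mu)V=0$, $\dv V=0$, and
\be
\big(\Delta+(s-1)\lambda\big)\xi=-2\lambda\Pi\nabla\chi,\qquad
\dv\xi=\tfrac12\Delta\chi . \label{xi}
\ee
At each point the pairs $(Y^A,\nabla Y^A)$ form a basis of
$\mathbb R\oplus T\Sigma_0$. So there are unique functions $\psi_A$ with
\[
Y^A\psi_A=\chi,\qquad\psi_A\nabla Y^A=\xi .
\]
They satisfy $Y^A\nabla\psi_A=\nabla\chi-\xi$. Hence $w=\nabla\chi-2\xi+V$ has the
form \eqref{sol}, and $\dv w=0$ reads $Y^A\cL\psi_A=0$. Using $\cH Y^A=0$,
\[
\Delta\xi=(\Delta\psi_A)\nabla Y^A-2\lambda\Pi(\nabla\chi-\xi)-\lambda\xi .
\]
With \eqref{xi} this gives $(\cL\psi_A)\nabla Y^A=0$. Therefore $\cL\psi_A=0$ for each
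$A$. Finally,
\[
\nabla Y^A\!\cdot\!\nabla\psi_A-s\lambda\chi=\dv\xi=\tfrac12\Delta\chi=p-\mu\chi ,
\]
which is the formula for $p$. \qed

\paragraph{Proof of Theorem~\ref{t3}.}
The Weyl tensor has negative order along $\partial_r$, and its weight $-1$ part equals
that of the Riemann tensor. Since $R_{+j}=0$, the component $R_{-++j}$ is minus a
trace of $R_{i+kj}$. By \eqref{neg}, the Weyl type is thus III exactly where
$K_{i[j;k]}\ne0$.

On a space of constant curvature $(\cH\psi)_{i[j;k]}=0$ for every $\psi$. Take
$w=Y\nabla\psi-\psi\nabla Y$ with $\cL\psi=0$, $\cH\psi\neq0$ and $\nabla(Y/Q)\ne0$.
Then $K_{i[j;k]}=(\cH\psi)_{i[j}(Y/Q)_{,k]}$. If this vanished, $\cH\psi$ would have
rank one, which is impossible because it is symmetric and trace-free. So type III
occurs.

Now let $K_{i[j;k]}=0$. This is the Frobenius condition for the system
$\nabla_i\psi=\psi_i$, $\nabla_j\psi_i=-K_{ij}-\lambda\psi q_{ij}$. Its solutions
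satisfy $\cH\psi=-K$ and $\cL\psi=0$. Transformation (i) with such a $\psi$ makes
$S=0$. Then $w$ is a Killing field for each $u$, and (ii) removes it. Now
\eqref{stokes} gives $p=p(u)$, which is removed by putting $Q=c\tilde Q$,
$r=\tilde r/c^2$ with $c=\exp\int p\,\d u$.

With $w=p=0$ we have $Z=-\cH U$, since $\cH Q_{,u}=0$. The Weyl tensor is then given
by the trace-free part of $\cH U$. It vanishes if and only if $\cH U=fq$ for some
function $f$. As $(\cH U)_{i[j;k]}=0$ and $n\ge2$, this forces $f=f(u)$. Since
$\cH\big(|y|^2/(2P)\big)=q$, the last row of the table follows. \qed

\section{Supergravity equations}\label{appD}

We prove Theorem~\ref{t4}. The Ricci eigenvalues of the vacuum, on the AdS factor and
on the sphere, are $(-m^2/6,\,m^2/3)$ for $AdS_7\times S^4$ and $(-m^2/3,\,m^2/6)$ for
$AdS_4\times S^7$. For $m\ne0$ they are non-zero, which excludes a factor $-\d t^2$.
So in all cases Theorem~\ref{t1} gives the form \eqref{metric}--\eqref{H}.

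For $m\neq0$, the two Ricci eigenprojectors of $M_\lambda\times B$ are polynomials in
its Ricci tensor. Form from them the curvature operator of the vacuum and subtract it
from $\mathsf R$. The difference is diagonalizable over $\mathbb R$, and the trace of
its square is an invariant that vanishes. So $M_\lambda\times B$ is a product of two
spaces of constant curvature, with the dimensions and curvatures of the vacuum.

The equation $R_{--}=0$ says that the sum of the squares of the weight $+1$ components
of $F$ vanishes. Hence
\[
F=\theta^+\wedge\theta^-\wedge f_2+f_4+\theta^+\wedge f_3 ,
\]
with $f_k$ a $k$-form in the $\theta^i$. The Einstein equations of weight zero give
\begin{gather*}
6R_{+-}=-2|f_2|^2-|f_4|^2,\qquad 6\,g^{ab}R_{ab}=|f_4|^2-|f_2|^2,\\
2R_{ij}=\langle\iota_if_4,\iota_jf_4\rangle-\langle\iota_if_2,\iota_jf_2\rangle
-\tfrac13\big(|f_4|^2-|f_2|^2\big)\delta_{ij}.
\end{gather*}
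The first equation shows that $\lambda\le0$, so $M_\lambda\times B$ is the vacuum
itself. There are three cases.
\begin{itemize}
\item For $B=S^4$, the first two equations give $f_2=0$ and $|f_4|^2=m^2$. The third
gives $\iota_if_4=0$ along $\Sigma_0$.
\item For $B=S^7$, they give $f_4=0$, $|f_2|^2=m^2$ and $\iota_if_2=0$ along $B$.
\item For $m=0$, they give $f_2=f_4=0$.
\end{itemize}
In each case, for a suitable sign of $m$, we have
$\mathcal F=m\,\theta^B+\d u\wedge\varphi$. Here
$\theta^B=\vol_B+\d u\wedge\iota_w\vol_B$ is the product of the $\theta^i$ along $B$.
This is \eqref{flux}. Conversely, \eqref{flux} satisfies the Einstein equations of
non-negative weight.

For $B=S^7$ the form $F$ is divisible by $\d u$, so $F\wedge F=0$. Thus
$\d\mathcal F=0$ in all cases. This equation says that $\varphi$ is independent of $r$
and obeys the first equation of \eqref{s1}. Next,
\[
*\mathcal F=\pm m\,Q^2\,\d u\wedge\d r\wedge\vol_{\Sigma_0}+\d u\wedge*\varphi ,
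\]
and the first term is closed because $Q$ is constant on $B$. For $B=S^4$ we have
$\frac12F\wedge F=m\,\d u\wedge\varphi\wedge\vol_B$, and otherwise $F\wedge F=0$. This
gives the second equation of \eqref{s1}.

The tensors $\langle\iota_aF,\iota_bF\rangle$ and
$\langle\iota_a{*F},\iota_b{*F}\rangle$ differ by a multiple of the metric. So the
remaining Einstein equations are
\[
2Q\,R_{+j}=m\langle\varphi,\iota_j\vol_B\rangle,\qquad
2Q^2R_{++}=|\varphi|^2 .
\]
By \eqref{R1}, the first of these is the first equation of \eqref{s2}. Once it and
\eqref{s1} hold, the two sides of the Einstein equations differ by a divergence-free
tensor $E\,\d u^2$. By \eqref{bianchi}, the term linear in $r$ in \eqref{R2} vanishes,
and what remains is the second equation of \eqref{s2}. \qed

\end{document}
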